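# Exact boundary of spontaneous symmetry breaking for Bose-Fermi mixtures in broad double-well potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the ground state of an attractive superfluid Bose-Fermi (BF) mixture in a double-well potential (DWP) undergoes spontaneous symmetry breaking (SSB). The model is that of Adhikari, Malomed, Salasnich and Toigo, who computed its phase diagrams for one potential. Keeping both kinetic energies, we prove that, in the limit of a broad DWP of any shape, the SSB boundary is the threshold for binding a soliton on a uniform background. Below it, the ground state is unique and exactly symmetric. Above it, the untrapped species collects in one well. For trapped fermions, the critical boson number falls with the growth of the Fermi density to a Townes norm, found in closed form, and then jumps to zero. An algebraic formula gives the whole curve, with a proved error below 8% for the $^{87}$Rb–$^{40}$K parameters. For trapped bosons, the critical fermion number stays above an explicit positive value. For a DWP of fixed width, including the original one, we prove that SSB occurs in an unbounded region of the plane of particle numbers.

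## I. INTRODUCTION

Unequal population of two identical potential wells is a basic nonlinear effect in Bose-Einstein condensates [1]. For a single self-attractive field, the breaking of the ground-state symmetry has been established rigorously, by variational and bifurcation methods [2–4].

Adhikari, Malomed, Salasnich and Toigo [5] found that SSB also occurs in a BF mixture in which each species is self-repulsive, provided that the two species attract each other. They computed phase diagrams for one DWP, acting on either component. They also reduced the system to a single equation, using the Thomas-Fermi (TF) approximation for the bosons and a special ratio of the particle numbers. That reduction exhibits the mediated attraction, but no formula for the SSB boundary was obtained. Parity breaking by demixing was later studied numerically in Ref. [6].

Several related effects are known. A uniform mixture is unstable above a critical Fermi density [7], and the fermions induce two- and three-body attraction between the bosons [8]. BF solitons have been predicted [9] and observed [10], and bosons can self-localize in a Fermi superfluid [11]. A two-dimensional Townes soliton has been created from a minority component in a bosonic bath [12]. To our knowledge, neither a proof of SSB nor an analytical phase boundary has been given for the model of Ref. [5].

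The aim of this work is to supply both. The main step is an inequality that compares the trapped mixture with a mixture on a uniform background. Combined with a convexity argument, it decides the symmetry of the ground state without any estimate of tunneling.

The model is specified in Sec. II. The results are stated in Sec. III and proved in Sec. IV. Section V discusses their scope.

## II. THE MODEL

Let $n_j=u_j^2$, $j=B,F$, be the axial densities. The species on which the potential $W$ acts is called the *host* ($H$), and the other one the *guest* ($G$). The host is fermionic in *setting F* and bosonic in *setting B*. In the units of Ref. [5], the energy is

$$E=\int\Big\{\sum_{j}\big[\kappa_j (u_j')^2+e_j(n_j)\big]+Wn_H-h\,n_Bn_F\Big\}dx, \tag{1}$$

$$\kappa_B=\tfrac12,\quad \kappa_F=\tfrac18,\quad e_B(n)=\tfrac12gn^2,\quad e_F(n)=\tfrac35An^{5/3}.$$

Here $g=2a_B/a_\perp$, $h=6|a_{BF}|/a_\perp$ and $A=(3\pi^2)^{2/3}(3\xi/5)$. The results hold for all $g,h,A>0$. For illustration we use the Rb–K values of Ref. [5] at unitarity ($\xi=0.45$): $g=0.01143$, $h=0.09017$, $A=2.584$.

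The DWP is $W(x)=w(x/L)$. The function $w\ge0$ is even and twice continuously differentiable, tends to infinity at infinity, and vanishes only at two points $\pm d\neq0$. The potential of Ref. [5] has this form, up to an additive constant, with $L=1$.

A *ground state* minimizes $E$ over $u_j\geq0$ in $H^1(\mathbb R)$, subject to

$$\int n_H\,dx=N_H,\qquad N\equiv\int n_G\,dx\le N_G .$$

The inequality lets unbound guest atoms escape at no cost in energy, as in the "free" regions of Ref. [5]. The guest asymmetry is $\theta_G=N^{-1}\int \mathrm{sgn}(x)\,n_G\,dx$.

Ground states exist. Indeed, the elementary bound

$$(\max n_j)^2\le\int n_j\,dx\int (u_j')^2dx \tag{2}$$

makes minimizing sequences bounded in $H^1$. The trap makes $u_H$ compact in $L^2\cap L^4$, so the coupling term converges along a subsequence. The other terms are weakly lower semicontinuous. Further, $N>0$, because any attractive one-dimensional well has a bound state. Thus both $u_j$ are positive solutions of

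$$\begin{aligned}-\kappa_Hu_H''+[W+e_H'(n_H)-hn_G]u_H&=\mu_Hu_H,\\ -\kappa_Gu_G''+[e_G'(n_G)-hn_H]u_G&=\mu_Gu_G,\end{aligned} \tag{3}$$

with $\mu_G\le0$. By Eqs. (3), if one density is even, so is the other. Hence SSB always involves both species.

Three auxiliary quantities enter the results. The first is the instability density of the uniform mixture (cf. Ref. [7]),

$$n_c=\big(2Ag/3h^2\big)^3. \tag{4}$$

The second is the peak value $m_0$ of the TF density $m(x)$ of the host alone:

$$e_H'(m)=(\mu-W)_+,\qquad \int m\,dx=N_H,\qquad e_H'(m_0)=\mu, \tag{5}$$

where $t_+=\max(t,0)$. For given $w$, $m_0$ is an increasing function of $N_H/L$.

The third refers to an untrapped mixture on the uniform background $m_0$. Consider a *pair* of host and guest densities $(n,\rho)$, with $\sqrt n-\sqrt{m_0}$ and $\sqrt\rho$ in $H^1$. Define

$$D(n|m)=e_H(n)-e_H(m)-e_H'(m)(n-m)\geq0,$$

$$\begin{aligned}T&=\int\big\{\kappa_H[(\sqrt n)']^2+\kappa_G[(\sqrt\rho)']^2\big\}dx,\\ V&=\int\big[D(n|m_0)+e_G(\rho)-h(n-m_0)\rho\big]dx.\end{aligned} \tag{6}$$

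The sum $T+V$ is the energy measured from the state in which the guest is spread infinitely thinly, with the background acting as a reservoir of host atoms. The *self-binding threshold* is

$$N_c(m_0)=\inf\Big\{\int\rho\,dx:\ T+V<0\Big\}. \tag{7}$$

## III. RESULTS

The main result applies to both settings.

**Theorem 1.** *Let $L\to\infty$, with $N_H/L>0$ and $N_G>0$ fixed. Then $N\to N_G$, and the following holds.*

*(i) Suppose that $N_G<N_c(m_0)$ and, in setting F, that $m_0<n_c$. Then, for all sufficiently large $L$, the ground state is unique and even.*

*(ii) Suppose that $N_G>N_c(m_0)$. Then, for all sufficiently large $L$, every ground state is asymmetric, and $|\theta_G|\to1$.*

The shape of the DWP, including the barrier height, therefore enters only through $m_0$. The proof also shows that the peak Fermi density jumps between the two phases. In case (i) it is at most $m_0+o(1)$ in setting F, and $o(1)$ in setting B. In case (ii) it exceeds $n_c$.

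### A. Trapped fermions and free bosons

Define

$$N_T=\pi\sqrt{\frac{2A^3g}{3h^5}}. \tag{8}$$

For $m_0<n_c$, define $N_a(m_0)$ parametrically, with $0\le q<1$ and $\Delta=1+2q+8q^2+4q^3$:

$$\frac{m_0}{n_c}=\left[\frac{15q(1+q)^2}{4\Delta}\right]^3,\qquad \frac{N_a}{N_T}=\left[\frac{75(1+q)^5}{32\Delta\,(1+3q+q^2)}\right]^{1/2}. \tag{9}$$

**Theorem 2.** *In setting F, $N_c(m_0)$ is nonincreasing, and*

$$\lim_{m_0\uparrow n_c}N_c(m_0)=N_c(n_c)=N_T,\qquad N_c(m_0)=0\ \ \text{for } m_0>n_c. \tag{10}$$

*For $0<m_0<n_c$,*

$$N_a\le N_c\le1.014\sqrt{1+g/h}\;N_a. \tag{11}$$

Thus the limiting SSB boundary in the $(N_F,N_B)$ plane consists of two pieces. One is the curve $N_B=N_c$. The other is the vertical segment $0<N_B\le N_T$ located at

$$N_F=L\int\big[n_c^{2/3}-w(x)/A\big]_+^{3/2}dx. \tag{12}$$

Theorem 1 decides the symmetry at every point off this boundary.

On the segment, the mediated two-body attraction exactly cancels the repulsion between the bosons. The leading nonlinearity is then quintic, and $N_T$ is the norm of its one-dimensional Townes soliton.

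For Rb–K, $n_c\approx14.2$, $N_T\approx467$, and the factor in Eq. (11) is about $1.076$. The formulas give the following rounded values.

| $m_0/n_c$ | $\to0$ | 0.358 | 0.824 | 1 | $>1$ |
|---|---|---|---|---|---|
| $q$ | $\to0$ | 1/4 | 1/2 | – | – |
| $N_c$ | 714–769 | 645–695 | 560–602 | 467 | 0 |

### B. Trapped bosons and free fermions

Put $\gamma=h^2/g$, $\rho_*=(8A/5\gamma)^3$, $N_b=(\pi/2)\sqrt{\rho_*/\gamma}$ and $m_1=1.41(h/g)\rho_*$.

**Theorem 3.** *In setting B, $N_c(m_0)$ is nonincreasing, and*

$$N_b\le N_c\le1.051\,N_b\left[1+\frac{4h}{g}\,\frac{m_1}{m_0+m_1}\right]^{1/2}. \tag{13}$$

*As $m_0\to\infty$, $N_c$ tends to the self-binding threshold of the functional*

$$\int\Big\{\tfrac18[(\sqrt\rho)']^2+\tfrac35A\rho^{5/3}-\tfrac12\gamma\rho^2\Big\}dx. \tag{14}$$

In contrast with setting F, the threshold stays positive however dense the host is. For Rb–K it always lies between 26 and 157, and between 26 and 28 in the dense limit.

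Functional (14) generates the single-field equation of Ref. [5], without the potential. That equation thus yields the exact threshold for a dense trapped condensate, with no special relation between the particle numbers.

### C. Fermions in the BCS regime

The BCS regime corresponds to $\xi=1$ [5]. Since $A\propto\xi$, we have $n_c\propto\xi^3$ and $N_T,N_b\propto\xi^{3/2}$. For Rb–K this gives $n_c\approx156$ and $N_T\approx1550$.

The trend agrees with Ref. [5], where more than 1500 atoms of each species were needed for SSB in this regime. The comparison is only qualitative, because the DWP used there is narrow.

### D. Potentials of fixed width

The last result needs no limit in $L$, and it covers the potential of Ref. [5].

**Theorem 4.** *Let $|W''|\le\Omega$. There is a constant $C_0$, depending only on $g,h,A,\Omega$ and $W(0)$, such that every ground state is asymmetric if*

$$\begin{aligned}&N_F\ge C_0,\quad N_B\ge C_0\sqrt{N_F}&&\text{(setting F)},\\ &N_B\ge C_0,\quad N_F\ge C_0N_B&&\text{(setting B)}.\end{aligned}$$

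## IV. THE ANALYTICAL APPROACH

Below, $c$ and $C$ denote positive constants whose values may change from line to line.

### A. A criterion for symmetry

We adapt the convexity argument of Ref. [13]. The interaction energy density in Eq. (1) equals

$$\tfrac12g\,(n_B-hn_F/g)^2+\big[\tfrac35An_F^{5/3}-\tfrac12\gamma n_F^2\big].$$

It is strictly convex in $(n_B,n_F)$ for $0\le n_F\le n_c$. The gradient terms are convex in the densities too.

If two different ground states both had $n_F\le n_c$ everywhere, the average of their densities would be admissible and would have a lower energy. Hence there is at most one such ground state. Comparing it with its mirror image, we obtain

$$\max n_F\le n_c\quad\Longrightarrow\quad\text{the ground state is even}. \tag{15}$$

### B. The general broad potential: proof of Theorem 1

**Estimates on the uniform background.** Let $\varepsilon\le0$ be the infimum of $T+V$ over pairs with $\int\rho\le N_G$. By Eq. (7), $\varepsilon=0$ if $N_G<N_c$, and $\varepsilon<0$ if $N_G>N_c$.

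Write $\mathcal D=\int D(n|m_0)dx$. Since $n\to m_0$ at both infinities, the inequality $a^2+b^2\ge2|ab|$ gives, for every $x$,

$$T+\mathcal D\ge4\left|\int_{\sqrt{m_0}}^{\sqrt{n(x)}}\sqrt{\kappa_HD(t^2|m_0)}\,dt\right|. \tag{16}$$

The right-hand side vanishes only at $n(x)=m_0$, and grows faster than $n(x)$. The attraction in $V$ is at most $hN_G\max n$. Therefore

$$T+V\ge\tfrac12(T+\mathcal D)-C, \tag{17}$$

and $\varepsilon$ is finite. Also, for any $\tau>0$ one has $n-m_0\le\tau+C_\tau D(n|m_0)$, whence

$$V\ge(1-hC_\tau\max\rho)\,\mathcal D-h\tau N_G. \tag{18}$$

Finally, we use a dilation familiar from constrained minimization [14]. Stretching a pair by a factor $\lambda$ at fixed heights maps

$$\Big(T,\ V,\ \int\rho\Big)\mapsto\Big(T/\lambda,\ \lambda V,\ \lambda\int\rho\Big). \tag{19}$$

**Lower bound for the trapped energy.** Write $n=n_H$, $\rho=n_G$ and $E_{TF}=\int[e_H(m)+Wm]dx$. Since $\int(n-m)=0$, Eq. (5) gives the identity

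$$E-E_{TF}=T+\int\big[D(n|m)+(W-\mu)_+n+e_G(\rho)-hn\rho\big]dx, \tag{20}$$

where $T$ is the gradient energy of $(n,\rho)$.

We now fill the trap up to the level $m_0$, by setting

$$s^2=m_0-m,\qquad \tilde n=n+s^2 .$$

Then $(\tilde n,\rho)$ is a pair on the uniform background, and $\tilde n-m_0=n-m$. Denote its functionals by $\tilde T$, $\tilde V$ and $\tilde{\mathcal D}$. We have

$$D(m+\delta|m)=\delta^2\int_0^1(1-t)\,e_H''(m+t\delta)\,dt,$$

and $e_H''$ is nonincreasing in both settings. Hence $D(n|m)\ge D(\tilde n|m_0)$. By the Cauchy-Schwarz inequality, $[(\sqrt{\tilde n})']^2\le[(\sqrt n)']^2+(s')^2$. Substitution in Eq. (20) yields

$$\begin{aligned}E-E_{TF}+hm_0N_G\ \ge\ &\tilde T+\tilde V+h\int s^2\rho\,dx\\ &+hm_0(N_G-N)-\kappa_H\int(s')^2dx.\end{aligned} \tag{21}$$

The last term is $O(1/L)$. Indeed, $s$ is constant outside the region $W<\mu$, whose length is $O(L)$. Inside it, $s^2\ge m_0W/\mu$ and $|m'|\le C|W'|$. A nonnegative $C^2$ function obeys $|w'|\le C\sqrt w$ on bounded sets, so $|s'|\le C/L$.

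The same construction with a constant $s$ shows that $N_c(m_0)$ is nonincreasing, as stated in Theorems 2 and 3.

**Upper bound.** Given $\tau>0$, choose a pair $(m_0+\delta_0,\rho_0)$ with $T+V\le\varepsilon+\tau$. We may assume three further properties.

- The functions $\delta_0$ and $\rho_0$ have compact support, because $T$ and $V$ are continuous in $H^1$.
- We have $\delta_0\ge0$, because replacing $\delta_0$ by its positive part does not raise $T+V$.
- We have $\int\rho_0=N_G$, because missing atoms can be added as a distant dilute cloud at an arbitrarily small cost.

With $\zeta=L^{-2/3}$, take the trial state

$$n=c_L\Big[\frac{m^2}{m+\zeta}+\delta_0(x-Ld)\Big],\qquad \rho=\rho_0(x-Ld),$$

where $c_L=1+O(\zeta)$ fixes the host number.

Outside a fixed window around $x=Ld$, we have $|n-m|\le C\zeta$ and $|(\sqrt n)'|\le C/(L\sqrt\zeta)$, and $n$ vanishes where $m$ does. This region contributes $O(L\zeta^{5/3})+O(1/L\zeta)=o(1)$ to Eq. (20). Inside the window, $m\to m_0$ and $m'\to0$ uniformly. Since $\tau$ is arbitrary, the ground-state energy satisfies

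$$\limsup_{L\to\infty}\,(E-E_{TF}+hm_0N_G)\le\varepsilon .$$

Because $\tilde T+\tilde V\ge\varepsilon$, Eq. (21) now shows that, for any choice of ground states,

$$\tilde T+\tilde V\to\varepsilon,\qquad \int s^2\rho\,dx\to0,\qquad N\to N_G. \tag{22}$$

**The symmetric phase.** Let $N_G<N_c$, and choose $\lambda>1$ with $\lambda N_G<N_c$. By Eqs. (7) and (19), $\tilde T/\lambda+\lambda\tilde V\ge0$. Therefore

$$(1-\lambda^{-2})\,\tilde T\le\tilde T+\tilde V\to0 .$$

It follows that $\tilde T\to0$ and $\tilde V\to0$. Equation (2) gives $\max\rho\to0$, and then Eq. (18) gives $\tilde{\mathcal D}\to0$. By Eq. (16), $\tilde n\to m_0$ uniformly.

In setting F, $\max n_F\le\max\tilde n\to m_0<n_c$. In setting B, $\max n_F=\max\rho\to0$. Hence, for large $L$, all ground states have $\max n_F<n_c$. Section IV A then proves part (i).

**The broken phase.** Let $N_G>N_c$, so that $\varepsilon<0$. On the interval $|x|\le Ld/2$, $s^2$ is bounded below by a positive constant. By Eq. (22), the guest number in this interval tends to zero. By Eq. (17), $\tilde{\mathcal D}$ is bounded. Averaging $\rho+D(\tilde n|m_0)$ over the interval, we find a point $x_L$ in it at which $\rho\to0$ and $\tilde n\to m_0$.

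Cut the pair at $x_L$, and join each half to the background by linear interpolation of the amplitudes over a unit length. This produces two pairs, with functionals $T_\pm,V_\pm$ and guest numbers $p_\pm N_G$, such that

$$T_++T_-=\tilde T+o(1),\quad V_++V_-=\tilde V+o(1),\quad p_++p_-\to1 .$$

Stretching each pair by $1/p_\pm$ gives $p_\pm T_\pm+V_\pm/p_\pm\ge\varepsilon$, that is,

$$T_\pm+V_\pm\ge p_\pm\varepsilon+(1-p_\pm^2)T_\pm .$$

Adding these inequalities and using Eq. (22), we obtain

$$(1-p_+^2)T_++(1-p_-^2)T_-\le o(1).$$

Suppose that both $p_\pm$ stayed away from 1 along a subsequence. Then $\tilde T\to0$, so $\max\rho\to0$. Equation (18) would give $\varepsilon\ge-h\tau N_G$ for every $\tau>0$, which contradicts $\varepsilon<0$.

Hence $\max(p_+,p_-)\to1$, and $|\theta_G|\to1$. This proves part (ii). By Eq. (15), these states have $\max n_F>n_c$. ∎

### C. Evaluation of the threshold: proofs of Theorems 2 and 3

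The lower bounds use the sharp inequality [15], valid for $\sqrt\rho\in H^1(\mathbb R)$,

$$\int\rho^3dx\le\frac4{\pi^2}\Big(\int\rho\,dx\Big)^2\int[(\sqrt\rho)']^2dx. \tag{23}$$

In this subsection $N=\int\rho$.

**Setting F: lower bound.** Put

$$\mu_c=An_c^{2/3},\qquad \sigma=(m_0/n_c)^{2/3},\qquad y=z^2=h\rho/\mu_c .$$

At fixed $\rho$, the integrand of $V$ is minimized by

$$n=n_c(\sigma+y)^{3/2}. \tag{24}$$

The minimum equals $\frac12g\rho^2-[P(\mu+h\rho)-P(\mu)-h\rho P'(\mu)]$, where $P(\mu)=\frac25A^{-3/2}\mu^{5/2}$. Since $P''(\mu)=(g/h^2)\sqrt{\mu/\mu_c}$, Taylor's formula turns this into $-g\rho^2F(y)$, with

$$F(y)=\int_0^1(1-t)\sqrt{\sigma+ty}\,dt-\tfrac12 .$$

For $\sigma\le1$, let $K=\sup_{y>0}F(y)/y$. Then $V\ge-(ghK/\mu_c)\int\rho^3$, and Eq. (23) gives

$$N_c^2\ge\frac{\pi^2\mu_c}{8ghK}=\frac{N_T^2}{12K}. \tag{25}$$

The function $F$ is strictly concave in $y$. At $\sigma=1$ we have $F(0)=0$, so $K=F'(0)=1/12$ and $N_c\ge N_T$.

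For $\sigma<1$, $F-yF'$ increases from a negative value to infinity. The supremum is attained at its unique zero $y_*=z_*^2$, and $K=F'(y_*)$. With $r=\sqrt{\sigma+y}$ and $q=\sqrt\sigma/r$, integration gives

$$F=\frac{2r}{15}\,\frac{2+4q+6q^2+3q^3}{(1+q)^2}-\frac12,\qquad F'=\frac{2}{15r}\,\frac{1+3q+q^2}{(1+q)^3}.$$

As $y=r^2(1-q^2)$, the equation $F=yF'$ is linear in $r$. Its solution is

$$r=\frac{15(1+q)^2}{4\Delta},\qquad K=\frac{8\Delta\,(1+3q+q^2)}{225(1+q)^5}. \tag{26}$$

Since $m_0/n_c=(qr)^3$, Eqs. (25) and (26) prove $N_c\ge N_a$. They also show that $z_*\le r\le15/4$.

**Setting F: upper bound.** Take $z=a\,\mathrm{sech}^{1/2}(kx)$, with $n$ given by Eq. (24). Then $N=\pi\mu_ca^2/(hk)$. The local ratio of the fermionic and bosonic gradient energies is

$$\frac{3g}{8h}\,\frac{z^2}{\sqrt{\sigma+z^2}}\le\frac{3g}{8h}\,z .$$

We need the integrals

$$I=\int\mathrm{sech}^{5/2}x\,dx=\frac{\sqrt\pi\,\Gamma(5/4)}{\Gamma(7/4)}=1.7480\ldots,\qquad \int\mathrm{sech}^{3/2}x\,\tanh^2x\,dx=\frac{8\pi}{15I}.$$

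They give

$$T\le\frac{\pi\mu_ca^2k}{16h}\Big(1+\frac{2ga}{5hI}\Big),\qquad V=-\frac{g\mu_c^2}{h^2}\int z^4F(z^2)\,dx. \tag{27}$$

Let $\sigma<1$. As a function of $z$, $F(z^2)$ is convex, because $\sqrt{\sigma+tz^2}$ is. It touches $Kz^2$ at $z_*$, so it lies above their common tangent:

$$F(z^2)\ge K(2z_*z-z_*^2).$$

Choose $a=2z_*/I$. Then

$$\int z^4F\,dx\ge \frac Kk\big(2z_*Ia^5-2z_*^2a^4\big)=\frac{KI^2a^6}{2k}.$$

The bracket in Eq. (27) is at most $1+3g/(hI^2)<1+g/h$. Thus $T+V<0$ whenever

$$N^2>(\pi/I^2)(1+g/h)N_a^2 .$$

Every $N$ can be reached by varying $k$, and $\sqrt\pi/I<1.014$. This proves Eq. (11).

For $\sigma\ge1$, let $a\to0$ at fixed $N$, so that $k\propto a^2$. If $\sigma>1$, then $F(0)>0$, so $V\le-ca^2$, whereas $T=O(a^4)$. Hence $N_c=0$.

If $\sigma=1$, then $F=y/12+O(y^2)$ and $-V/T\to N^2/N_T^2$. Hence $N_c=N_T$. A fixed trial function $z(x)$ with negative energy at $\sigma=1$ keeps a negative energy for $\sigma$ slightly below 1. Together with monotonicity, this proves the limit in Eq. (10). ∎

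**Setting B.** The integrand of $V$ is now minimized by $n=m_0+h\rho/g$. The minimum is

$$\tfrac35A\rho^{5/3}-\tfrac12\gamma\rho^2\ \ge\ -\frac{\gamma}{8\rho_*}\rho^3,$$

where the inequality follows by minimizing the left-hand side divided by $\rho^3$. Thus $T+V$ is bounded below by functional (14), and Eq. (23) gives $N_c\ge N_b$.

For the same choice of $n$,

$$T=\frac18\int[(\sqrt\rho)']^2\Big[1+\frac{4h}g\,\frac{n-m_0}{n}\Big]dx .$$

At fixed $\rho$, $T+V$ therefore tends to functional (14) as $m_0\to\infty$. With the lower bound, this proves the last assertion of Theorem 3.

Finally, take $\rho=(J/2)^3\rho_*\,\mathrm{sech}(kx)$, where $J=\int\mathrm{sech}^{5/3}x\,dx=2.2405\ldots$. Then $n-m_0\le m_1$, and

$$V=-\frac{\gamma\rho(0)^2}{4k},\qquad N=\frac{\pi\rho(0)}k,\qquad T\le\frac{\pi\rho(0)k}{64}\,Q,$$

where $Q$ is the expression in square brackets in Eq. (13). The energy is negative for $N^2>(\pi/4)(J/2)^3QN_b^2$. Since $(\pi/4)(J/2)^3<1.051^2$, Eq. (13) follows. ∎

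### D. A fixed potential: proof of Theorem 4

We absorb $L$ into $d$, so that the minima of $W$ are at $\pm d$. The plan is to bound $\mu_H$ from below for even ground states, and from above for all ground states.

**The number of bound guest atoms.** Write $v=u_G$ and $e_G'(\rho)=b\rho^\beta$. Here $(b,\beta)=(g,1)$ in setting F and $(A,2/3)$ in setting B.

We first prove a gradient bound of Modica's type [16]. By Eqs. (3), the function

$$\mathcal H=\kappa_G(v')^2-e_G(v^2)-|\mu_G|v^2$$

obeys $\mathcal H'=-2hn_Hvv'$. From any point, move in the direction in which $v$ decreases, until $v'$ vanishes or infinity is reached. Along the way $\mathcal H$ increases, and its final value is nonpositive. Hence $\mathcal H\le0$ everywhere.

Multiply the guest equation by $v^{1-2\beta}$, and integrate between points $x_1<x_2$ with $v'(x_1)\ge0\ge v'(x_2)$. The boundary term is nonpositive, so

$$\int\big(bv^2+|\mu_G|v^{2-2\beta}\big)\le h\int n_Hv^{2-2\beta}+(2\beta-1)\kappa_G\int (v')^2v^{-2\beta}.$$

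Use $\mathcal H\le0$ in the last term, and let $x_1\to-\infty$, $x_2\to+\infty$. The result is

$$\frac{2-\beta}{1+\beta}\,bN\le hN_H(\max n_G)^{1-\beta}.$$

In setting B, the guest equation also gives $\frac18\int(v')^2\le hN_B\max n_F$. By Eq. (2), $\max n_F\le8hN_BN$. Consequently,

$$N\le\frac{2h}{g}N_F\ \ \text{(setting F)},\qquad N\le\Big(\frac5{2A}\Big)^{3/2}h^2N_B^2\ \ \text{(setting B)}. \tag{28}$$

For bosons in a delta-function well, the factor 2 in the first bound is known [17].

**A necessary condition for an even ground state.** Let $\eta$ be odd, bounded and Lipschitz, and put $R=\int(\eta')^2\sum_j\kappa_jn_j\,dx$. For an even state, the variation $n_j\to n_j(1+t\eta)$ conserves both numbers. Hence $d^2E/dt^2\ge0$ at $t=0$:

$$\tfrac12R+\int\eta^2\big(gn_B^2+\tfrac23An_F^{5/3}-2hn_Bn_F\big)dx\ge0 .$$

Next, multiply Eqs. (3) by $\eta^2u_j$, integrate and add. Use the identity $-\int\eta^2uu''=\int[(\eta u)']^2-\int(\eta')^2u^2$, together with $W\ge0$ and $\mu_G\le0$. This gives

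$$R\ge-\mu_H\int\eta^2n_H\,dx+\int\eta^2\big(gn_B^2+An_F^{5/3}-2hn_Bn_F\big)dx .$$

The two inequalities imply $-\mu_H\int\eta^2n_H\le\frac32R$. If $\mu_H<0$, we let $\eta$ tend to $x$ through truncations, and obtain

$$|\mu_H|\int x^2n_H\,dx\le\tfrac32(\kappa_HN_H+\kappa_GN).$$

On the other hand, translating the state by $\pm d$ cannot lower its energy. Taylor's formula gives

$$\tfrac12[W(x+d)+W(x-d)]-W(x)\le\Omega x^2-W(0),$$

so $\Omega\int x^2n_H\ge W(0)N_H$. Every even ground state therefore satisfies

$$-\mu_HN_H\le\frac{3\Omega}{2W(0)}\,(\kappa_HN_H+\kappa_GN). \tag{29}$$

For $\mu_H\geq0$ this holds trivially.

**Violation of the condition.** The trial densities $n_j=M_jke^{-2k|x-d|}$, with $M_H=N_H$ and $M_G\le N_G$, give

$$\begin{aligned}E\le{}&\Big(\frac{M_B}2+\frac{M_F}8\Big)k^2-\Big(hM_F-\frac{gM_B}2\Big)\frac{M_Bk}2\\ &+\frac9{25}AM_F^{5/3}k^{2/3}+\frac{\Omega N_H}{4k^2}.\end{aligned} \tag{30}$$

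Write $\hat N_j=\int n_j$ for the actual ground state. If $E<0$, each gradient energy is smaller than $h\int n_Bn_F\le h\hat N_B\max n_F$. Equation (2) then gives

$$\max n_F\le8h\hat N_B\hat N_F,\qquad \max n_B\le4h\hat N_B^{3/2}\hat N_F^{1/2}. \tag{31}$$

Multiplying Eqs. (3) by $u_j$, integrating, and comparing with Eq. (1), we also have

$$\mu_F\hat N_F\le E+\tfrac25A\int n_F^{5/3}dx,\qquad \mu_B\hat N_B\le E+\tfrac12g\int n_B^2\,dx. \tag{32}$$

In setting F, take $M_B=\min(N_B,hN_F/g)$, and let $k$ be a small fixed multiple of $M_B$. By Eq. (28), $N\le2M_B$. Equation (30) gives

$$E/N_F\le-cM_B^2+C(N_FM_B)^{2/3}+C/M_B^2 .$$

For large $C_0$, both $M_B$ and $M_B^2/N_F$ are large, so the first term dominates and $E<0$. By Eqs. (31) and (32), $\mu_F$ obeys the same bound with a larger $C$. Thus $-\mu_F\ge cM_B^2/2$. But Eqs. (28) and (29) require $-\mu_F\le C$ for an even ground state, which is a contradiction.

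In setting B, take $M_F=\min(N_F,c_1N_B^2)$ and $k=hN_B/5$. By Eq. (28), $N\le CM_F$. Fix $c_1$ small, and then take $C_0$ large, so that $N_B$ and $M_F/N_B$ are large. Equation (30) gives $E\le-cM_FN_B^2$. By Eqs. (31) and (32),

$$-\mu_BN_B\ge M_FN_B^2\Big[c-C\sqrt{N_B/M_F}\Big]\ge\tfrac12cM_FN_B^2 .$$

But Eq. (29) requires $-\mu_BN_B\le CM_F$ for an even ground state. This fails for large $N_B$. ∎

## V. CONCLUSION

We have shown that, in a broad DWP, an attractive BF mixture breaks its symmetry precisely when the untrapped species can bind a soliton at the peak density of the trapped one. This fixes the limiting phase diagram for every shape of the DWP and for either choice of the trapped species. For trapped fermions, the boundary consists of an exactly located vertical segment, which ends at the Townes norm (8), and a curve enclosed by the algebraic bounds (11). For a fixed DWP, the SSB found numerically in Ref. [5] has been proved to occur at large particle numbers.

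Theorem 1 also covers an extension proposed in Ref. [5], in which both species are confined. If the guest feels a potential $\alpha W$ with $\alpha>0$, one sets $N=N_G$. The added energy is nonnegative in Eq. (21) and tends to zero on the trial state, so the boundary is unchanged.

The results concern the one-dimensional mean-field model (1). For the Rb–K values used here, $\mu_c\approx15$ exceeds the transverse quantum, so a quantitative comparison with experiment would have to include transverse corrections. The constant in Theorem 4 has not been optimized. The exact position and the order of the transition in a narrow DWP remain open.
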